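# The Minimax Rate of Locally Private Entropy Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, the minimax error of estimating Shannon entropy under local differential privacy. The result holds for every alphabet size, number of users and privacy level. In particular, for $\epsilon\le1$, constant accuracy on $d$ symbols takes $\Theta(d^2/(\epsilon^2\log^3 d))$ users. The rate was previously known only up to logarithmic factors. Our estimator uses statistics designed around the privacy noise, and our lower bound covers fully interactive protocols. We also obtain the sharp rate for every power sum of order in $(0,2)$, and the constant-accuracy sample complexity of support size and distance to uniformity.

## 1 Introduction

In 2011, Valiant and Valiant [15] showed that the entropy, support size and distance to uniformity of a distribution on $d$ symbols can be estimated from $\Theta(d/\log d)$ samples, fewer than are needed to learn the distribution. Sharp minimax rates for entropy followed [10, 17]. Categorical data is now often collected under *local differential privacy* (LDP), in which each user randomizes their own record. There the corresponding rate has remained open: Issartel [9, Section 4.5] recently determined it up to logarithmic factors and asked for its precise form.

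The natural private estimator has three steps: (1) each user randomizes their record, (2) the reports are combined into an unbiased noisy histogram, and (3) the functional is evaluated on that histogram. Step (3) ignores the noise. Kifer and Rogers [13] faced the same difficulty in chi-square testing. They redesigned the statistic, using the known law of the noise, so that it behaves on noisy counts as the classical statistic does on clean ones. They also projected out a direction that carries only noise.

Our statistics for estimation are analogous, but the property to be matched is the expectation. Let $R_1(n,d,\epsilon)$ be the minimax root mean squared error for entropy with $n$ users.

**Theorem 1.1.** *For all $d\ge2$, $\epsilon\le1$ and $n\ge1/\epsilon^2$,*
$$R_1(n,d,\epsilon)\asymp\log\Big(1+\frac{d}{\epsilon\sqrt n\,\log^{3/2}d}\Big)+\frac{\log(1+n\epsilon^2)}{\epsilon\sqrt n},$$
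*with universal constants.*

This is a special case of Theorem 4.1, which covers all $\epsilon>0$ and all power sums of order in $(0,2)$. For entropy it recovers the classical rate as $\epsilon\to\infty$. The upper bound uses two rounds with one message per user, and no further interaction improves it by more than a constant factor.

Section 2 reviews earlier work and Section 3 sets up the privacy model. Section 4 states the general theorem and constructs the statistics. Sections 5 and 6 prove the upper and lower bounds, Section 7 gives applications, and Section 8 concludes.

## 2 Related Work

Earlier work falls into two groups. The first concerns functional estimation without privacy. Upper bounds there come from unbiased estimation of an approximating function, and lower bounds from priors with matching moments [14, 5]. This method gave the sharp rates for entropy and power sums [10, 17]. We follow the same outline, and we take the size-biasing of the priors from Wu and Yang [17].

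The second group adds privacy. Acharya et al. [1] treat a trusted curator. In the local model, learning the whole distribution takes $\Theta(d^2/\epsilon^2)$ users for $\epsilon\le1$ [6], and Bravo-Hermsdorff et al. [2] give algorithms for several entropy measures. Butucea and Issartel [3] give upper and lower bounds for power sums. We use their two-round format, which goes back to [4]: the first round builds a function and the second estimates its mean.

The closest work is Issartel [9], which proves general lower bounds and applies them to entropy and power sums. For entropy it settles the rate for fixed $d$ and $n\to\infty$, with constants that may depend on $d$. For general $(n,d)$ it leaves logarithmic gaps.

We close these gaps with two ingredients. The upper bound uses an explicit noise-aware statistic in the spirit of [13], whose approach was carried to local testing in [8]. The lower bound extends the law of the transcript to complex input vectors and changes one symbol's probability at a time. It relies on a decomposition of private channels related to those of [12] and [7].

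## 3 Privacy Preliminaries

User $u\in[n]$ holds $X_u\in[d]$, and the records are drawn independently from $p$. A protocol produces a transcript $z$, which includes any public randomness.

**Definition 3.1 (LDP).** A protocol is $\epsilon$-LDP if, on each input $(x_1,\dots,x_n)$, the transcript has density $\prod_u q_u(z,x_u)$ with respect to a fixed measure, where
$$0\le q_u(z,x)\le e^\epsilon q_u(z,x')\qquad\text{for all }u,z,x,x'.$$

Grouping the conditional densities of the messages by speaker gives this form. The definition therefore includes non-interactive, sequentially interactive and fully interactive protocols [11].

Throughout, the noise level is
$$\sigma^2=\frac{e^\epsilon}{n(e^\epsilon-1)^2}.$$
For $\epsilon\le1$ we have $\sigma\asymp1/(\epsilon\sqrt n)$.

Our protocols use the following variant of unary encoding [16]. Assume $n\ge3$, and set $m=\lfloor n/3\rfloor$, $\rho=e^{-\epsilon}/2$ and $b=(1-e^{-\epsilon})/4$.

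**Procedure Hist** (on $m$ users). The server draws $M\sim\mathrm{Poi}(m/2)$. Each user draws a vector of independent geometric variables with mass function $(1-\rho)\rho^j$, $j\ge0$. Each of the first $\min(M,m)$ users then privately adds $1$ to coordinate $X_u$ with probability $b$. All $m$ users send their vectors, and the server computes their sum $Y$.

**Lemma 3.2.** *Hist is $\epsilon$-LDP.*

*Proof.* Relative to pure noise, the report $z$ of a participating user with record $x$ has likelihood $1-b+(b/\rho)\mathbf 1\{z_x\ge1\}$. The ratio of two such values is at most $1+b/((1-b)\rho)\le e^\epsilon$. ∎

Put
$$\nu=\frac{mb}2,\qquad r=\frac{\rho}{1-\rho}\le1,\qquad \tau^2=\frac{mr(1+r)}{\nu^2},\qquad v(x)=\frac x\nu+\tau^2 .$$
Except on the event $M>m$, which has probability $e^{-\Omega(n)}$, we can couple $Y$ with an *ideal histogram*. The ideal histogram has independent coordinates, and $Y_i$ is the sum of a $\mathrm{Poi}(\nu p_i)$ variable and $m$ independent geometric variables. We analyze ideal histograms and account for the coupling in Section 5.

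The estimate $\hat p_i=(Y_i-mr)/\nu$ has mean $p_i$ and variance $v(p_i)$. Since $1/(e^\epsilon-1)\le\min(n\sigma^2,\sqrt n\,\sigma)$,
$$\tau\asymp\sigma,\qquad \frac1n\lesssim\frac1\nu\lesssim\frac1n+\min\Big(\sigma^2,\frac\sigma{\sqrt n}\Big),\qquad v(x)\lesssim\frac xn+\sigma^2\quad(x\le1).\tag{1}$$

**Lemma 3.3.** *For each $f\in\mathbb R^d$ there is an $\epsilon$-LDP procedure $\mathrm{Mean}(f)$ that calls Hist once. With an ideal histogram, it is unbiased for $\sum_ip_if_i$ and has variance*
$$\lesssim \frac1n\sum_ip_if_i^2+\sigma^2\|f\|_\infty^2 .$$

*Proof.* Each user rounds $f_{X_u}$, without bias, to either $0$ or $\mathrm{sign}(f_{X_u})2^j$, where $j$ is the least integer with $2^j\ge|f_{X_u}|$. Zero is left unchanged. Run Hist on the finite set of possible rounded values $a$. If $\pi$ is their distribution, output $\sum_aa\hat\pi_a$.

The variance is $\sum_aa^2v(\pi_a)$. We have $\sum_aa^2\pi_a\le2\sum_ip_if_i^2$, and $\sum_aa^2\lesssim\|f\|_\infty^2$ by summing a geometric series. Now apply (1). ∎

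## 4 General Noise-Aware Statistics

### 4.1 Functionals and Private Rates

Fix $\gamma\in(0,2)$. From now on, implicit constants depend only on $\gamma$. Define
$$\ell(x)=\int_x^1t^{\gamma-2}dt,\qquad \phi(x)=x\ell(x),\qquad H_\gamma(p)=\sum_i\phi(p_i),$$
with $\phi(0)=0$. Then $H_1$ is Shannon entropy and $\sum_ip_i^\gamma=1-(\gamma-1)H_\gamma(p)$. Since $\phi$ is concave, $0\le H_\gamma\le\ell(1/d)$. We will use
$$\ell(xy)=\ell(x)+x^{\gamma-1}\ell(y),\qquad \phi'=\gamma\ell-1,\qquad \ell(x)\gtrsim x^{\gamma-1}\quad(x\le\tfrac12).\tag{2}$$

Let $c_\gamma=1/(\Gamma(\gamma)\Gamma(2-\gamma))$ and
$$\omega_0(\lambda)=c_\gamma\int_0^\infty t^{\gamma-1}e^{-\lambda t}dt=\frac{\lambda^{-\gamma}}{\Gamma(2-\gamma)}.$$
Differentiating in $x$ verifies that
$$\ell(x)=c_\gamma\int_0^\infty t^{\gamma-1}\Big(\frac1{x+t}-\frac1{1+t}\Big)dt=\int_0^\infty\omega_0(\lambda)(e^{-\lambda x}-e^{-\lambda})\,d\lambda.\tag{3}$$

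The rate is governed by a resolution $\eta$, defined through
$$N=\frac1{\sigma+1/n},\qquad D=\min(d,N),\qquad L=\log(e+D),\qquad \eta=\frac\sigma{L^{3/2}}+\frac1{nL}.$$
Let $R_\gamma=\inf\sup_p(\mathbb E(\hat H-H_\gamma(p))^2)^{1/2}$, where the infimum is over $\epsilon$-LDP protocols and estimators.

**Theorem 4.1.** *For all $d\ge2$, $n\ge1$ and $\epsilon>0$ with $\sigma\le1$, we have $R_\gamma\asymp B+V$, where*
$$B=\int_0^\eta t^{\gamma-1}\min(d,1/t)\,dt,\qquad V=\frac{\ell(1/d)}{\sqrt n}+\sigma\,\ell(\sigma/2).$$
*The rate is attained in two rounds with one message per user.*

Up to constants, the two terms are as follows.

| Order | $B$ | $V$ |
|---|---|---|
| $0<\gamma<1$ | $\min(d\eta^\gamma,\ d^{1-\gamma})$ | $d^{1-\gamma}/\sqrt n+\sigma^\gamma$ |
| $\gamma=1$ | $\log(1+d\eta)$ | $(\log d)/\sqrt n+\sigma\log(2/\sigma)$ |
| $1<\gamma<2$ | $\min(d\eta^\gamma,\ \eta^{\gamma-1})$ | $1/\sqrt n+\sigma$ |

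At $\sigma=1$ the rate is the trivial one, $\ell(1/d)$. By monotonicity in $\epsilon$, the same holds for $\sigma>1$.

In proving Theorem 4.1 we have $\sigma\le1$. Thus $D\ge1/2$ and
$$\frac1{NL^{3/2}}\le\eta\le\frac1{NL},\qquad D\eta^\gamma\le\min(d,1/\eta)\,\eta^\gamma\lesssim B\lesssim\ell(1/d).\tag{4}$$

### 4.2 Matching Classical Expectations

Let $Y$ be one coordinate of an ideal histogram, with Poisson mean $\nu x$ for some $x\ge0$. Write $h=(Y-mr)/\nu-x$ and $v=v(x)$.

Without noise, $(1-\lambda/\nu)^Y$ is the classical unbiased estimator of $e^{-\lambda x}$. Its noise-aware version is
$$U_\lambda=(1-\lambda/\nu)^Y(1+r\lambda/\nu)^m,\qquad 0\le\lambda\le\nu .$$
The next lemma is proved in the appendix. We write $\mathrm{sd}$ for standard deviation.

**Lemma 4.2.** *We have $\mathbb EU_\lambda=e^{-\lambda x}$, $\mathbb EU_\lambda^2\le e^{\lambda^2\tau^2}$ and*
$$\mathrm{sd}(U_\lambda)\le\lambda\sqrt v\,e^{-\lambda x/2+\lambda^2\tau^2/2}.$$
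*If also $\lambda\tau\le1$, then*
$$\mathrm{sd}(U_\lambda+\lambda e^{-\lambda x}h)\lesssim(\lambda^2\tau^2+\lambda/\nu)\,e^{-\lambda x/4}.\tag{5}$$

We would like to substitute $U_\lambda$ into (3), but large $\lambda$ must be cut off. Let $\vartheta=1/10$ if $\gamma\le1$, and $\vartheta=(\gamma-1)/10$ otherwise. Let $K$ be the largest odd integer with $36^{K-1}\le(e+D)^\vartheta$, and put
$$\Delta=\max(\tau\sqrt K,\ K/\nu).$$
By (1) and $L\lesssim n$,
$$K\asymp L,\qquad \Delta\asymp L^2\eta,\qquad \frac1N\lesssim\Delta\lesssim\frac LN\lesssim1,\qquad v(x)\le\Delta(x+\Delta).\tag{6}$$

Let $T_K(y)=\sum_{j=1}^K\alpha_jy^j$ be the Chebyshev polynomial of degree $K$. It has no constant term because $K$ is odd. Define
$$\chi(\lambda,t)=\frac{\sum_{j>\lambda\Delta}\alpha_je^{jt/\Delta}}{T_K(e^{t/\Delta})},\qquad \omega(\lambda)=c_\gamma\int_0^\infty t^{\gamma-1}e^{-\lambda t}\chi(\lambda,t)\,dt .$$
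Recall that $\sum_j|\alpha_j|\le3^K$ and that $T_K(y)\ge y^K$ for $y\ge1$. Hence $|\chi|\le3^K$ and $|\omega|\le3^K\omega_0$. Moreover $\omega=\omega_0$ on $(0,1/\Delta)$, and $\omega=0$ on $[K/\Delta,\infty)$.

Our statistic is
$$W=\int_0^\infty\big(\omega(\lambda)U_\lambda-\omega_0(\lambda)e^{-\lambda}\big)\,d\lambda,$$
where $\omega U_\lambda$ is read as zero beyond $K/\Delta$. The integral converges at zero, both pointwise and in mean square, because $U_\lambda-e^{-\lambda}=O(\lambda)$. Split it at $1/\Delta$ as $W=W^{\rm lo}+W^{\rm hi}$, and write $w(x)=\mathbb EW$.

**Lemma 4.3.**

*(a) For $x>0$,*
$$|w(x)-\ell(x)|\le c_\gamma\int_0^\infty\frac{t^{\gamma-1}\,dt}{(x+t)\cosh(K\sqrt{2t/\Delta})}.$$

*(b) $\mathrm{sd}(W^{\rm lo})\lesssim\sqrt v\,(x+\Delta)^{\gamma-2}$ and $\mathrm{sd}(W^{\rm hi})\lesssim6^K\Delta^{\gamma-1}e^{-x/(4\Delta)}$.*

*(c) If $\gamma\le1$, then $\mathbb E(W-\ell(x+\Delta))^2\lesssim36^K\Delta^{2\gamma-1}/(x+\Delta)$.*

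*(d) If $\gamma>1$ and $x\le1$, then $|w(x)|\lesssim1$ and*
$$\mathrm{Var}\,W\lesssim36^K\Delta^{2\gamma-2}+1/n\lesssim N^{-3(\gamma-1)/2}+1/n.$$

*Proof.* (a) Integrating term by term gives
$$\int_0^\infty(1-\chi(\lambda,t))e^{-\lambda(x+t)}d\lambda=\frac{T_K(e^{-x/\Delta})}{(x+t)\,T_K(e^{t/\Delta})}.$$
Multiply by $c_\gamma t^{\gamma-1}$ and integrate over $t$. By (3), the left side becomes $\ell(x)-w(x)$. Fubini's theorem applies because $1-\chi$ is bounded and vanishes for $\lambda<1/\Delta$.

On the right, $|T_K(e^{-x/\Delta})|\le1$. Also $e^y\ge\cosh\sqrt{2y}$ for $y\ge0$, so $T_K(e^{t/\Delta})\ge\cosh(K\sqrt{2t/\Delta})$.

(b) For fixed $a,c>0$,
$$\int_0^{1/\Delta}\lambda^{a-1}e^{-c\lambda x}d\lambda\lesssim(x+\Delta)^{-a}.\tag{7}$$
On this range $\lambda\tau\le1$, so Minkowski's inequality and Lemma 4.2 give the first bound. On $[1/\Delta,K/\Delta]$ we have $\lambda^2\tau^2\le K$, so
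$$\mathrm{sd}(W^{\rm hi})\lesssim3^Ke^{K/2}K^2\sqrt v\,\Delta^{\gamma-2}e^{-x/(2\Delta)}.$$
Now use $v\le\Delta(x+\Delta)$ and $3\sqrt e<6$.

(c) By (7),
$$|w(x)-w(x+\Delta)|\le\Delta\int_0^\infty|\omega|\lambda e^{-\lambda x}d\lambda\lesssim\Delta(x+\Delta)^{\gamma-2}+3^KK^2\Delta^{\gamma-1}e^{-x/\Delta}\lesssim\frac{6^K\Delta^\gamma}{x+\Delta}.$$
By (a), $|w(x+\Delta)-\ell(x+\Delta)|\lesssim\Delta^\gamma/(x+\Delta)$. The squared bias therefore satisfies the claimed bound. So does the variance, by (b) and $v\le\Delta(x+\Delta)$.

(d) Here $\ell$ is bounded on $[0,1]$ and the integral in (a) is $O(\Delta^{\gamma-1})$. This bounds $w$ on $(0,1]$, and at zero by continuity. By (1) and (6),
$$v\,(x+\Delta)^{2\gamma-4}\lesssim\sigma^2\Delta^{2\gamma-4}+\frac{1+\Delta^{2\gamma-3}}n\lesssim\Delta^{2\gamma-2}+\frac1n .$$
Combine this with (b). The last inequality in (d) follows from $\Delta\lesssim L/N$ and the choice of $\vartheta$. ∎

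## 5 Private Estimators

Since $H_\gamma(p)=\sum_ip_i\ell(p_i)$, we estimate the mean of $W_X$ for $X\sim p$. For $\gamma>1$, let $C_0=1+\sup_{0\le x\le1}|w(x)|\lesssim1$.

**Algorithm 1 (LDP-Entropy).** Each call uses a new group of $m$ users.

1. If $n<3$, or if $\gamma\le1$ and $d>N^{3/2}$, output $0$.
2. *Round one.* Run Hist twice. From the first run compute $\hat p$ and $W=(W_1,\dots,W_d)$. From the second compute $\hat p'$.
3. *Round two.*
   - If $\gamma\le1$, use the **unprojected statistic** $\hat H=\mathrm{Mean}(W)$.
   - If $\gamma>1$ and $d>N$, use the same statistic after clipping each $W_i$ to $[-C_0,C_0]$.
   - If $\gamma>1$ and $d\le N$, set $g_i=\min(1,(\hat p'_i)_+)^{\gamma-1}$ and use the **projected statistic** $\hat H=\langle g,\hat p\rangle+\mathrm{Mean}(W-g)$.
4. Output $\hat H$ clipped to $[0,\ell(1/d)]$.

Each user speaks at most once, so the algorithm is $\epsilon$-LDP. The final clipping cannot increase the error. It also ensures that passing to ideal histograms changes the mean squared error by at most $O(\ell(1/d)^2e^{-\Omega(n)})\lesssim V^2$.

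The outputs in step 1 attain the rate. If $n<3$, then $V\gtrsim\ell(1/d)$. If $\gamma\le1$ and $d>N^{3/2}$, then $d\eta\gtrsim d^{1/4}$ by (4), so $B\gtrsim\ell(1/d)$.

Call a quantity *negligible* if it is $\lesssim36^KD^{3/2}\Delta^{2\gamma}$. By (4) and (6), such a quantity is $\lesssim D^{1.6}L^8\eta^{2\gamma}\lesssim B^2$.

**Lemma 5.1.** *We have $|\sum_ip_iw(p_i)-H_\gamma(p)|\lesssim B$, and $\sum_ip_i^2\,\mathrm{Var}\,W_i^{\rm hi}$ is negligible.*

*Proof.* Use $\sum_ip_i/(p_i+t)\le\min(d,1/t)$ in Lemma 4.3(a). The range $t\le\eta$ contributes $O(B)$. Since $\Delta/K^2\asymp\eta$, the range $t>\eta$ contributes $O(\min(d,1/\eta)\eta^\gamma)=O(B)$.

By Lemma 4.3(b), the variance sum is $\lesssim36^K\Delta^{2\gamma}\sum_i\min(1,p_i/\Delta)\lesssim36^KD\Delta^{2\gamma}$. ∎

### 5.1 Unprojected Statistic

**Theorem 5.2.** *The unprojected statistic has root mean squared error $O(B+V)$ in both cases in which Algorithm 1 uses it.*

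*Proof.* By Lemma 4.3(b) and (1),
$$\sum_ip_i^2\,\mathrm{Var}\,W_i^{\rm lo}\lesssim\frac1n\sum_ip_i(p_i+\Delta)^{2\gamma-2}+\sigma^2\sum_ip_i(p_i+\Delta)^{2\gamma-3}.\tag{8}$$

*Case $\gamma\le1$.* Here $d\le D^{3/2}$. The second term of (8) is at most $\sigma^2d\Delta^{2\gamma-2}$, which is negligible. If $\gamma\ge1/2$, the first term is at most $d^{2-2\gamma}/n\lesssim V^2$. If $\gamma<1/2$, it is at most $d\Delta^{2\gamma-1}/n$, which is negligible. With Lemma 5.1, this controls the bias and the first-round variance.

For the second round, Lemma 4.3(c) gives
$$\frac1n\sum_ip_i\,\mathbb EW_i^2\lesssim\frac1n\sum_ip_i\,\ell(p_i+\Delta)^2+\frac{36^Kd\Delta^{2\gamma-1}}n,\tag{9}$$
$$\sigma^2\,\mathbb E\|W\|_\infty^2\lesssim\sigma^2\max_i\ell(p_i+\Delta)^2+36^K\sigma^2d\Delta^{2\gamma-2}.\tag{10}$$
The last term in each line is negligible.

For $\gamma<1$, the first term on the right of (9) is at most a constant times the first term of (8). For $\gamma=1$ it is $O(\log^2d/n)$, because $\sum_ip_i\log^2p_i\lesssim\log^2d$; to see this, split the sum at $p_i=d^{-2}$.

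Finally, $\sigma\lesssim p_i+\Delta\lesssim1$ and (2) give $|\ell(p_i+\Delta)|\lesssim\ell(\sigma/2)$. By Lemma 3.3, the expected second-round variance is $O(B^2+V^2)$.

*Case $\gamma>1$ and $d>N$.* Here $D=N$. Clipping does not increase the variance of $W_i$. By Lemma 4.3(d) and (4), it changes the mean by at most
$$\mathbb E(|W_i-w(p_i)|-1)_+\le\mathrm{Var}\,W_i\lesssim N^{-3(\gamma-1)/2}+1/n\lesssim B+V.$$
The right side of (8) is
$$\lesssim1/n+\sigma^2(1+\Delta^{2\gamma-3})\lesssim V^2+N\Delta^{2\gamma},$$
and the last term is negligible. The second-round variance is $O(1/n+\sigma^2)$ by Lemma 3.3. Lemma 5.1 covers the remaining terms. ∎

### 5.2 Projected Statistic

For $\gamma>1$ and small $d$, the second term of (8) can exceed the optimal rate. To first order, $p_iW_i$ fluctuates as $-p_i^{\gamma-1}(\hat p_i-p_i)$. The excess thus comes from the histogram error along the single direction $(p_i^{\gamma-1})_i$.

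At $\gamma=1$ this is the all-ones direction that Kifer and Rogers remove, although removing it is not needed for the rate. For $\gamma>1$ the direction is unknown. The projected statistic estimates it by $g$ and measures $\langle g,p\rangle$ in the second round.

**Theorem 5.3.** *If $\gamma>1$ and $d\le N$, the projected statistic has root mean squared error $O(B+V)$.*

*Proof.* By Lemmas 3.3 and 4.3(d), the expected second-round variance is
$$\lesssim\frac1n+\sigma^2\Big(1+36^Kd\Delta^{2\gamma-2}+\frac dn\Big)\lesssim B^2+V^2,$$
where we used $d\le N\le n$.

Given the first round, $\hat H$ has mean $\sum_i(p_iW_i+g_ih_i)$, where $h_i=\hat p_i-p_i$. The summands are independent, with means $p_iw(p_i)$. By Lemma 5.1, it remains to bound $\sum_i\mathrm{Var}(p_iW_i^{\rm lo}+g_ih_i)$.

Put $\bar g_i=p_i\int_0^{1/\Delta}\omega_0(\lambda)\lambda e^{-\lambda p_i}d\lambda$. By (5) and (7),
$$\mathrm{sd}(p_iW_i^{\rm lo}+\bar g_ih_i)\lesssim\tau^2p_i(p_i+\Delta)^{\gamma-3}+\frac{p_i(p_i+\Delta)^{\gamma-2}}\nu .$$
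The squares of these bounds sum to $O(d\Delta^{2\gamma}+1/(\nu^2\Delta))=O(d\Delta^{2\gamma}+1/\nu)$.

Extending the integral in $\bar g_i$ to infinity gives $p_i^{\gamma-1}$, so $|\bar g_i-p_i^{\gamma-1}|\lesssim\Delta^{\gamma-1}$. Also $|g_i-p_i^{\gamma-1}|\le|\hat p_i'-p_i|^{\gamma-1}$. Independence of $g_i$ and $h_i$, with Jensen's inequality, gives
$$\sum_i\mathrm{Var}((g_i-\bar g_i)h_i)\lesssim\sum_iv(p_i)\big(v(p_i)^{\gamma-1}+\Delta^{2\gamma-2}\big)\lesssim d\Delta^{2\gamma}+\frac1\nu .$$
The term $d\Delta^{2\gamma}$ is negligible, and $1/\nu\lesssim V^2$ by (1). ∎

This proves the upper bound in Theorem 4.1.

### 5.3 Removing the Second Round

**Corollary 5.4.** *A non-interactive protocol attains error $O(B+V)$ if $\gamma<1$, or if $\gamma=1$ and $\log(2/\sigma)\lesssim\sqrt d/\log^{3/2}d$.*

*Proof.* Keep steps 1, 2 and 4, and use $\hat H=\sum_i\hat p_i'W_i$. Its variance given $W$ is $\sum_iv(p_i)W_i^2$. The proof of Theorem 5.2 applies with the maximum in (10) replaced by a sum.

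For $\gamma<1$ the new term is $O(\sigma^2d\Delta^{2\gamma-2})$, which is negligible. For $\gamma=1$ it is $O(\sigma^2d\log^2(2/\sigma))$. If $d\eta\le1$, this is $O(B^2)$ by the hypothesis. If $d\eta>1$, then $B\gtrsim1$, and the term is $O(1)$ because $d\le N^{3/2}\le\sigma^{-3/2}$. ∎

## 6 Lower Bounds for General Protocols

Fix any $\epsilon$-LDP protocol, and let $\mathbb P_p$ be the law of its transcript. We use the following standard reduction.

**Lemma 6.1.** *Suppose two priors on $p$ induce transcript laws within total variation $1/4$. Suppose a functional is at least $t+g$ with probability $0.9$ under one prior, and at most $t-g$ with probability $0.9$ under the other. Then every estimator has root mean squared error at least $g/2$ at some $p$ in one of these two events.*

*Proof.* Test between the priors by comparing the estimate with $t$. Under one prior the test errs with probability at least $3/8$. With probability at least $3/8-0.1>1/4$, it errs while the stated event holds, and then the estimate is off by at least $g$. ∎

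### 6.1 Complex Inputs

The quantity $\mathbb P_p(E)$ is the integral over $E$ of $\prod_u\sum_xp_xq_u(z,x)$. It is a polynomial in $p$, so it is defined for complex vectors.

**Lemma 6.2.** *For all probability vectors $p,p',p''$, all events $E$ and all $\theta\in\mathbb C$,*
$$|\mathbb P_{p+\theta(p'-p'')}(E)|\le\exp\big(2\min(|\theta|^2/\sigma^2,\ n|\theta|)\big).$$

*Proof.* Define
$$y_0=\frac{p-e^{-\epsilon}(p'+p'')/2}{1-e^{-\epsilon}},\qquad y_+=\frac{p'-e^{-\epsilon}p''}{1-e^{-\epsilon}},\qquad y_-=\frac{p''-e^{-\epsilon}p'}{1-e^{-\epsilon}}.$$
These vectors may have negative entries. However, each sums to $1$, and by privacy each has nonnegative inner product with every $q_u(z,\cdot)$.

Assign one of the three vectors to each user and multiply the inner products. The result is nonnegative, and by multilinearity it integrates to $1$. It is therefore a probability density.

Let $\pi=e^{-\epsilon}/2$ and $\zeta=\theta(e^\epsilon-1)/(e^\epsilon+1)$. Then
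$$p+\theta(p'-p'')=(1-2\pi)y_0+(\pi+\zeta)y_++(\pi-\zeta)y_- .$$
Expanding the product over users bounds the modulus in the lemma by $(1-2\pi+|\pi+\zeta|+|\pi-\zeta|)^n$. Now
$$|\pi+\zeta|+|\pi-\zeta|\le2\sqrt{\pi^2+|\zeta|^2}\le2\pi+\min(|\zeta|^2/\pi,\ 2|\zeta|).$$
To finish, note that $|\zeta|\le|\theta|$ and $n|\zeta|^2/\pi\le2|\theta|^2/\sigma^2$. ∎

**Lemma 6.3.** *We have $R_\gamma\gtrsim V$. If $D$ is bounded by a constant, then also $R_\gamma\gtrsim B$.*

*Proof.* Apply Lemma 6.2 with $p=p''=e_1$, the point mass at $1$. The bound is at most $e^2$ for $|\theta|\le\max(\sigma,1/n)$. Let $0<\theta\le\max(\sigma,1/n)/32$. By Cauchy's estimates, the transcript laws at $e_1$ and $(1-\theta)e_1+\theta p'$ are within $e^2/31<1/4$.

Take $p'$ to be $e_2$, and then the uniform distribution. Since $H_\gamma(e_1)=0$ and $H_\gamma$ is concave, Lemma 6.1 gives
$$R_\gamma\gtrsim\theta\ell(\theta)+\theta\ell(1/d).$$
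The choice $\theta=\sigma/32$ gives the second term of $V$. The largest allowed $\theta$ is of order $1/N$ and gives $R_\gamma\gtrsim\eta^\gamma+\ell(1/d)/N$. This is $\gtrsim B$ when $d$ or $N$ is bounded.

For the first term of $V$, let $p^{(t)}=(1-t,\frac t{d-1},\dots,\frac t{d-1})$. For $t\in[1/8,1/4]$,
$$\frac{\partial}{\partial t}H_\gamma(p^{(t)})=\gamma\Big(\ell\big(\tfrac t{d-1}\big)-\ell(1-t)\Big)\ge\gamma\big(\ell(1/d)-\ell(3/4)\big)\gtrsim\ell(1/d).$$
Compare $t=1/4-1/(8\sqrt n)$ with $t=1/4$. The raw samples have Kullback–Leibler divergence at most $1/12$, so their total variation is below $1/4$. Apply Lemma 6.1. ∎

### 6.2 Priors with Matching Moments

**Lemma 6.4.** *Let $J\ge2$ be an integer and $0<\beta\le1/2$. Put $I=\int_0^1t^{\gamma-1}(t+\beta)^{-1}dt$. There are distributions $\mu_+,\mu_-$ on $\{0,\beta\}\cup[1,J^2]$ with mean $\beta$ and equal moments up to order $J+1$, such that*
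$$\int\phi\,d(\mu_+-\mu_-)\gtrsim\beta I,\qquad \mu_-(\{0\})-\mu_+(\{0\})\gtrsim1 .$$

*Proof.* Let $\mathcal N=\{2\}\cup\{1^2,2^2,\dots,J^2\}$. Define weights $\psi_a$ by the partial fraction expansion
$$\Psi(t)=\frac1{t+\beta}\prod_{c\in\mathcal N}\frac{c-\beta}{c+t}=\sum_{a\in\mathcal N\cup\{\beta\}}\frac{\psi_a}{t+a}.$$
Since $\Psi(t)=O(t^{-J-2})$ at infinity, $\sum_a\psi_aa^k=0$ for $0\le k\le J$.

We have $\psi_\beta=1$, and $|\psi_a|\le\prod_{c\in\mathcal N\setminus\{a\}}c/|c-a|$ for $a\in\mathcal N$. The identity
$$\prod_{i\le J,\ i\ne j}\frac{i^2}{|i^2-j^2|}=\frac{2(J!)^2}{(J-j)!\,(J+j)!}\le2$$
gives $|\psi_{j^2}|\le4/|j^2-2|$. Also $|\psi_2|$ is bounded by a convergent infinite product. The positive and negative parts $\psi^\pm$ therefore have a common total mass $Z$, with $1\le Z\lesssim1$.

Set $\mu_\pm(\{a\})=\beta\psi_a^\pm/(Za)$ and put the remaining mass at zero. This is possible because $a\ge\beta$ at every node. The claims about the mean and the moments follow.

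By (3),
$$\int\phi\,d(\mu_+-\mu_-)=\frac\beta Z\sum_a\psi_a\ell(a)=\frac{\beta c_\gamma}Z\int_0^\infty t^{\gamma-1}\Psi(t)\,dt .$$
Similarly, $\mu_-(\{0\})-\mu_+(\{0\})=\beta\Psi(0)/Z$. For $0\le t\le1$,
$$(t+\beta)\Psi(t)\ge\prod_{c\in\mathcal N}\frac{c-1/2}{c+1}\gtrsim1.$$
Since $\Psi>0$ on $[0,\infty)$, both inequalities follow. ∎

We turn $\mu_\pm$ into priors on $p$. Fix an integer $s\le(d-1)/2$ and a scale $\xi>0$ with $2s\beta\xi\le1$. Draw $a_1,\dots,a_s$ independently from $\mu_\pm$. Spread total mass $2s\beta\xi$ over the first $2s$ symbols in proportion to
$$(a_1,\dots,a_s,\beta,\dots,\beta),$$
and put the remaining mass on symbol $d$. Thus each weight is multiplied by $\xi\kappa$, where $\kappa=2\beta/(\beta+\bar a)$ and $\bar a=\sum_ia_i/s$.

**Lemma 6.5.** *Suppose $2e^4J^2\le s\beta$ and $4e^4J^2\xi\le\max(\sigma\sqrt J,\ J/n)$. Then the two priors induce transcript laws within total variation $s\beta e^{-2J}$.*

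*Proof.* Switch the laws of $a_1,\dots,a_s$ from $\mu_+$ to $\mu_-$ one at a time. In step $i$, condition on all the other weights, and let $A\ge s\beta$ be their sum. As a function of $a=a_i$, the input distribution is
$$p^0+\theta(a)(e_i-p''),\qquad \theta(a)=\frac{2s\beta\xi\,a}{A+a}.$$
Here $p^0$ is the distribution at $a=0$, and $p''$ is $p^0$ conditioned on the first $2s$ symbols.

On the complex disk $|a|\le e^4J^2$, the function $\theta$ is analytic and satisfies $|\theta(a)|\le4\xi|a|$. By Lemma 6.2, the probability of any transcript event extends to an analytic function $\sum_kf_ka^k$ bounded by $e^{2J}$ on this disk. Hence $|f_k|\le e^{2J}(e^4J^2)^{-k}$.

The $k$th moments of $\mu_\pm$ agree for $k\le J+1$. For larger $k$, both lie in $[0,\beta J^{2k}]$. Step $i$ therefore changes the probability of the event by at most
$$\beta e^{2J}\sum_{k\ge J+2}e^{-4k}\le\beta e^{-2J}.$$
Summing over the $s$ steps proves the lemma. ∎

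**Theorem 6.6.** *We have $R_\gamma\gtrsim B$.*

*Proof.* By Lemma 6.3, we may assume that $D$ exceeds a large constant. Choose
$$J=\lceil L\rceil,\qquad s=\Big\lfloor\frac{d-1}2\Big\rfloor,\qquad \xi=\frac{\max(\sigma\sqrt J,\ J/n)}{4e^4J^2},\qquad \beta=\min\Big(\frac12,\frac1{4s\xi}\Big).$$
Then $\xi\asymp\eta$ and $s\beta\asymp\min(d,1/\eta)$, so $D\lesssim s\beta\lesssim DL^{3/2}$. Lemma 6.5 applies and bounds the total variation by $O(L^{3/2}/D)\le1/4$.

Put $\Phi=\sum_i\phi(a_i)+s\phi(\beta)$. By (2),
$$H_\gamma(p)=H_0+\xi^\gamma\big(2s\beta\,\ell(\kappa)+\kappa^\gamma\Phi\big),$$
where $H_0$ is a constant common to both priors.

We have $I\gtrsim1$ and $I\ge\ell(\beta)/2$, while $|\ell(a)|\le a$ for $a\ge1$. So $|\ell(a)|\lesssim J^2I$ at every nonzero support point. Since $\mathbb Ea_i=\beta$ and $\mathbb Ea_i^2\le\beta J^2$,
$$|\mathbb E\Phi|\lesssim s\beta J^2I,\qquad \mathrm{sd}(\Phi)\lesssim\sqrt{s\beta}\,J^3I,\qquad \mathrm{sd}(\bar a/\beta)\le J/\sqrt{s\beta}.$$
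Also $|\kappa-1|\le|\bar a/\beta-1|$. By Chebyshev's inequality, under either prior and with probability at least $0.9$,
$$H_\gamma(p)=H_0+\xi^\gamma\,\mathbb E\Phi+O\big(\xi^\gamma\sqrt{s\beta}\,J^3I\big).$$
By Lemma 6.4, the two centers differ by $\gtrsim s\beta\xi^\gamma I$. This dominates the error term because $J^3/\sqrt{s\beta}$ is small. Lemma 6.1 gives
$$R_\gamma\gtrsim s\beta\xi^\gamma I=\int_0^\xi t^{\gamma-1}\frac{s\beta\xi}{t+\beta\xi}\,dt\ge\int_0^\xi\frac{t^{\gamma-1}}{3/s+4t}\,dt\gtrsim B .$$
The middle inequality uses $s\beta\xi=\min(s\xi/2,1/4)$. The last uses $s\asymp d$ and $\xi\asymp\eta$. ∎

Lemma 6.3 and Theorem 6.6 complete the proof of Theorem 4.1.

## 7 Applications

### 7.1 Application - Shannon Entropy

*Proof of Theorem 1.1.* Here $\sigma\le1$ and $\sigma\asymp1/(\epsilon\sqrt n)\ge1/\sqrt n$. Hence $N\asymp1/\sigma$ and $\eta\asymp\sigma/L^{3/2}$.

If $d\le N^{3/2}$, then $L\asymp\log d$. Otherwise, both $B$ and the first term in Theorem 1.1 are of order $\log d$. In either case $B\asymp\log(1+\sigma d/\log^{3/2}d)$.

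By concavity of the logarithm, $B\gtrsim\sigma\log d$, so $B$ absorbs $(\log d)/\sqrt n$. The remaining term $\sigma\log(2/\sigma)$ is, up to constants, the second term in Theorem 1.1. ∎

### 7.2 Application - Support Size and Distance to Uniformity

The total variation distance from $p$ to the uniform distribution is $F(p)=\sum_i(1/d-p_i)_+$. Support size is studied under the promise that every nonzero mass is at least $1/d$. Under that promise, the normalized support size $|\mathrm{supp}(p)|/d$ equals $1-F(p)$.

**Theorem 7.1.** *Fix a sufficiently small $\delta>0$, and let $d\ge d_0(\delta)$. For every $\epsilon>0$, estimating entropy, distance to uniformity or normalized support size with root mean squared error $\delta$ takes $\Theta_\delta(n_0)$ users, where*
$$n_0=\frac d{\log d}+\frac{e^\epsilon}{(e^\epsilon-1)^2}\cdot\frac{d^2}{\log^3d}.$$
*The upper bounds are non-interactive, and the lower bounds hold under full interaction.*

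*Proof.* For entropy this follows from Theorem 4.1 and Corollary 5.4. It remains to prove the upper bound for $F$ and the lower bound for support size.

*Upper bound.* Let $K$ now be the largest integer with $36^K\le\sqrt d$. Let $\Delta=cK^2/d$ for a small $c=c(\delta)$, so that $\Delta\ge1/d$ for large $d$. If $n\ge C(\delta)n_0$, then (1) gives $\Delta\ge\max(\tau\sqrt K,K/\nu)$.

The function $t\mapsto(1/d+\Delta\log|\cos t|)_+$ is even and periodic. Its Lipschitz constant is at most $\Delta\sqrt{e^{2/(d\Delta)}-1}\lesssim\sqrt{\Delta/d}$. Jackson's theorem states that an even, $2\pi$-periodic, $\Lambda$-Lipschitz function is uniformly within $O(\Lambda/K)$ of a polynomial of degree $K$ in $\cos t$. So there is a polynomial $P$ of degree $K$, bounded by $2/d$ on $[-1,1]$, with
$$\sup_{x\ge0}\big|P(e^{-x/\Delta})-(1/d-x)_+\big|\le O(\sqrt c/d)\le\frac\delta{2d}.$$
The Chebyshev coefficients of $P$ are $O(1/d)$, so its monomial coefficients have absolute sum $O(3^K/d)$.

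Run Hist once, replace each monomial $y^j$ of $P(y)$ by $U_{j/\Delta}$, and sum over the symbols. By Lemma 4.2, the bias is at most $\delta/2$ and the variance is $O(9^Ke^K/d)=O(d^{-1/2})$. Clipping to $[0,1]$ handles the coupling with the ideal histogram.

*Lower bound.* Suppose $n\le c'n_0$ for a small constant $c'$. Use the priors of Section 6.2 with
$$J=\lceil\log d\rceil,\qquad \beta=1/2,\qquad \xi=4/d,\qquad s=\lfloor d/8\rfloor.$$
The hypotheses of Lemma 6.5 hold, and its proof did not use $\sigma\le1$. The transcript laws are therefore within $1/d$.

With probability tending to one we have $\kappa\ge1/2$, and then $p$ satisfies the promise. By Lemma 6.4, the expected support sizes under the two priors differ by $\Omega(d)$, while their standard deviations are $O(\sqrt d)$. Apply Lemma 6.1. ∎

## 8 Conclusions

We determined the minimax rate for entropy and for power sums of order in $(0,2)$ under local privacy, at every privacy level. Statistics built around the noise resolve probabilities down to the scale $\sigma/L^{3/2}+1/(nL)$, and interactive protocols cannot do better.

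Two questions remain. We have not determined the best non-interactive rate outside the cases of Corollary 5.4. We have also not tracked the dependence on $\delta$ for support size and distance to uniformity.

## Appendix A: Proofs for Section 4.2

*Proof of Lemma 4.2.* Put $t=\lambda/\nu\in[0,1]$. The generating function of $Y$ is
$$\mathbb E(1-t)^Y=e^{-\nu xt}(1+rt)^{-m},$$
so $\mathbb EU_\lambda=e^{-\lambda x}$. Evaluating it at $t(2-t)$ in place of $t$ gives
$$\mathbb EU_\lambda^2=e^{-2\lambda x+\lambda^2x/\nu}\Big(1+\frac{r(1+r)t^2}{1+rt(2-t)}\Big)^m\le e^{-2\lambda x+\lambda^2v}.$$
Since $\lambda\le\nu$, we have $\lambda^2v\le\lambda x+\lambda^2\tau^2$. This gives the second-moment bound. Together with $e^y-1\le ye^y$, it also gives the bound on $\mathrm{sd}(U_\lambda)$.

Differentiating the generating function and using $r\le1$ yields
$$\mathbb E[U_\lambda h]=-\lambda e^{-\lambda x}\Big(\frac x\nu+\frac{\tau^2}{1+rt}\Big)\le e^{-\lambda x}\Big(-\lambda v+\frac{\lambda^2\tau^2}\nu\Big).$$
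Therefore
$$\mathrm{Var}(U_\lambda+\lambda e^{-\lambda x}h)\le e^{-2\lambda x}\Big(e^{\lambda^2v}-1-\lambda^2v+\frac{2\lambda^3\tau^2}\nu\Big).$$
Suppose $\lambda\tau\le1$. Using $e^y-1-y\le y^2e^y$, the right side is
$$\lesssim e^{-\lambda x}\Big(\lambda^4\tau^4+\frac{\lambda^4x^2}{\nu^2}+\frac{\lambda^3\tau^2}\nu\Big)\lesssim e^{-\lambda x/2}\Big(\lambda^2\tau^2+\frac\lambda\nu\Big)^2,$$
which proves (5). ∎
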